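\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\lax}[1]{[\![#1]\!]_{\mathrm{lax}}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\ltlq}{\mathrm{LTL}^{\leq}}
\newcommand{\Un}{\mathbin{U}}
\newcommand{\UN}{\mathbin{U^{\leq N}}}

\begin{document}
\title{Linear temporal logic for aperiodic cost functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{LTL, cost functions, stabilization semigroup, aperiodicity, monotonicity}

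\begin{abstract}
The main theorem of Kuperberg's paper on the negation-free temporal logic
$\ltlq$ asserts that this logic defines exactly the cost functions recognized by
aperiodic stabilization semigroups. We show that this equivalence is false: an
aperiodic cost function over four letters is not definable in $\ltlq$.

We give short proofs of the valid implication and of a corrected equivalence,
in which the absence of negation is replaced by a semantic monotonicity
condition. We also obtain the PSPACE-completeness of boundedness for $\ltlq$,
the other principal theorem of that paper, by a direct pumping argument.
\end{abstract}
\maketitle

\section{Introduction}

By the theorems of Sch\"utzenberger, McNaughton--Papert and Kamp, a language is
definable in Linear Temporal Logic (LTL) exactly when a finite aperiodic
semigroup recognizes it; see \cite{DG08}.

Regular cost functions \cite{Col09,Col13} generalize regular languages to
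functions from words to $\N\cup\{\infty\}$, two functions being identified when
they are bounded on the same sets. Their algebraic recognizers are
stabilization semigroups. Kuperberg \cite{Kup14} introduced a temporal logic
$\ltlq$ for them. It has no negation, and it has an Until operator $\UN$ that
tolerates $N$ failures of its left argument. The main theorem of that paper
\cite[Section~8]{Kup14} states that a cost function is definable in $\ltlq$ if
and only if an aperiodic stabilization semigroup recognizes it.

The aim of this work was a simpler proof of that theorem. This cannot be
achieved at full strength, because \emph{the implication from aperiodicity to
$\ltlq$ is false}. We give a counterexample, and we prove the other implication
and a corrected converse by elementary arguments.

\subsection*{Related works and motivating examples}

The obstruction comes from later work of Kuperberg himself \cite{Kup23}. He
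exhibits a first-order language that is monotone in three predicates but has no
positive definition. It consists of the words on which the three predicates can
be read cyclically, and of those having a position that satisfies all three.
Our counterexample is this language, with each predicate encoded as ``this
block contains few occurrences of a given letter''. The two families of words
that we compare also encode his. Cost functions are mentioned in \cite{Kup23}
as a related setting, so the consequence for \cite{Kup14} may be known. In
particular its author may have circulated an erratum, which we have not been
able to consult. We claim no priority for the refutation itself.

To translate semigroups into formulae, \cite{Kup14} adapts the local divisors
of Diekert and Gastin \cite{DG08}. We use instead the induction by which
Boja\'nczyk, Daviaud and Krishna compute factorization forests in aperiodic
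semigroups \cite[Section~4.1]{BDK18}, with relativizations in the style of
Wilke \cite{Wil99}. It suits our setting because the subsemigroups $aS$ and
$Sb$ are already closed under stabilization. The quotient in
Section~\ref{sec:cong} is the minimization of Colcombet, Kuperberg and Lombardy
\cite{CKL10}. Exponential bounds obtained by pumping are familiar from
Prompt-LTL and its extensions \cite{KPV09,Zim15}.

\subsection*{Contributions}

We show that every $\ltlq$-definable cost function is aperiodic
(Theorem~\ref{thm:ltlap}). The argument is that deleting one copy of a
much-repeated factor never increases the value of a formula. This yields an
inequality $x^k\leq x^{k-1}$, which forces aperiodicity in a finite ordered
semigroup. The extractions of subsequences and the comparison of growth speeds
used in \cite{Kup14} are not needed.

The converse fails (Theorem~\ref{thm:counter}). It holds for \emph{monotone}
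formulae. These may contain negations, but they gain nothing when a subformula
$\chi\UN\psi$ is wrongly declared false. They define exactly the aperiodic cost
functions (Corollary~\ref{cor:main}).

We also reprove that boundedness for $\ltlq$ is PSPACE-complete
(Theorem~\ref{thm:pspace}), without a dual logic, $S$-automata or semigroups.

From the theory of cost functions we use only Colcombet's foundational
Theorems~\ref{thm:trees} and~\ref{thm:aut}. We use no result of \cite{Kup14} or
\cite{Kup23}, nor the classical characterization of LTL.

\subsection*{Organisation of the paper}

Sections~\ref{sec:cost} to~\ref{sec:ltl} contain the definitions.
Section~\ref{sec:aut} translates formulae into automata, and
Section~\ref{sec:pspace} treats boundedness. Section~\ref{sec:cong} gives a
criterion for aperiodicity. Section~\ref{sec:expr} contains the
characterization and the counterexample, and does not depend on
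Section~\ref{sec:pspace}.

\subsection*{Notations}

Alphabets and semigroups are finite. We write $|u|$ for the length of $u$ and
$|u|_a$ for its number of letters $a$. A \emph{correction function} is a
non-decreasing map $\alpha:\N\to\N$, extended by $\alpha(\infty)=\infty$. The
minimum of the empty set is $\infty$ and its maximum is $0$. Since we work with
semigroups, functions are considered on nonempty words. The empty word can
always be treated separately with the formula $\Omega$ defined below.

\section{Regular cost functions}\label{sec:cost}

For $f,g:\A^+\to\N\cup\{\infty\}$, write $f\preccurlyeq g$ if
$f\leq\alpha\circ g$ for some correction function $\alpha$. Write $f\approx g$
if $f\preccurlyeq g\preccurlyeq f$. A \emph{cost function} is a class for
$\approx$, and we refer to it by any of its members.

A \emph{$B$-automaton} is a nondeterministic finite automaton with finitely many
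counters, initially zero. A transition increments, resets or preserves each
counter. The automaton maps a word to the least $n$ such that some accepting
path keeps all counters at most $n$. The cost functions obtained in this way
are called \emph{regular}.

\section{Stabilization semigroups}

\subsection{Definition and factorization trees}

A \emph{stabilization semigroup} is an ordered semigroup $S$ with an
order-preserving map $e\mapsto e^\sharp$ from idempotents to idempotents, such
that $(e^\sharp)^\sharp=e^\sharp\leq e$, and $(ab)^\sharp=a(ba)^\sharp b$
whenever $ab$ and $ba$ are idempotent. Taking $a=b=e$ gives
\begin{equation}\label{eq:absorb}
e^\sharp=ee^\sharp=e^\sharp e .
\end{equation}
It is \emph{aperiodic} if there is $p\geq1$ with $s^p=s^{p+1}$ for all $s\in S$.
To obtain a stabilization monoid one adjoins a new neutral element
$1=1^\sharp$, which preserves aperiodicity.

An \emph{$n$-tree} over $w\in S^+$ is an $S$-labelled ordered tree whose leaves
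spell $w$, and in which each inner node is of one of three kinds:
\begin{itemize}
\item \emph{binary}: it has two children, labelled $s$ and $t$, and its label
is $st$;
\item \emph{idempotent}: it has at most $n$ children, all labelled by the same
idempotent $e$, and its label is $e$;
\item \emph{stabilization}: it has more than $n$ children, all labelled by the
same idempotent $e$, and its label is $e^\sharp$.
\end{itemize}
In a \emph{lax $n$-tree}, stabilization nodes may have any positive number of
children. The \emph{value} of a tree is the label of its root.

\begin{thm}[{\cite[Section~3]{Col13}}]\label{thm:trees}
Let $S$ be a stabilization semigroup.
\begin{enumerate}
\item There is $H_0$ such that, for all $n$, every word of $S^+$ has an $n$-tree
of height at most $H_0$.
\item For every $H$ there is a correction function $\alpha$ with the following
property. If a word has a lax $n$-tree of value $s$ and an $m$-tree of value
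$t$, both of height at most $H$, and if $m\geq\alpha(n)$, then $s\leq t$.
\end{enumerate}
\end{thm}
In the terminology of \cite{Col13}, the trees in (2) are an
$n$-under-computation and an $\alpha(n)$-over-computation.

\subsection{Recognized cost functions}

Let $h:\A\to S$ be a map, extended letter by letter to $\A^+\to S^+$, and let
$I\subseteq S$ be downward closed. The triple $(S,h,I)$ \emph{recognizes} the
cost function
\[
f(u)=\min\{n: h(u)\text{ has an $n$-tree of height at most $H_0$ with value
outside }I\}.
\]

\begin{lem}\label{lem:rec}
For every $H$ there is a correction function $\alpha$ such that, for trees over
$h(u)$ of height at most $H$:
\begin{itemize}
\item[(A)] if some lax $n$-tree has its value outside $I$, then
$f(u)\leq\alpha(n)$;
\item[(B)] if $n\geq\alpha(f(u))$, then every $n$-tree has its value outside $I$.
\end{itemize}
\end{lem}
\begin{proof}
Apply Theorem~\ref{thm:trees}(2) with height $\max(H,H_0)$. For (A), compare
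the given tree with an $\alpha(n)$-tree of height at most $H_0$. For (B),
compare the tree witnessing $f(u)$ with the given tree.
\end{proof}

Thus, up to $\approx$, the choice of $H_0$ is irrelevant, and so is asking for
all trees rather than one tree in the definition of $f$.

\begin{rem}\label{rem:morph}
Suppose that $\pi:S\to S'$ preserves product and $\sharp$, and that
$I=\pi^{-1}(I')$ with $I'$ downward closed. Then $(S',\pi\circ h,I')$ also
recognizes $f$. Indeed $\pi$ maps $n$-trees to $n$-trees, so we can apply (B)
in either semigroup and then (A) in the other.
\end{rem}

\begin{thm}[\cite{Col09}]\label{thm:aut}
A cost function is regular if and only if some stabilization semigroup
recognizes it.
\end{thm}

A cost function is \emph{aperiodic} if some aperiodic stabilization semigroup
recognizes it. This amounts to the aperiodicity of its minimal stabilization
semigroup, which divides all its recognizers \cite{CKL10}.

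\section{Quantitative LTL}\label{sec:ltl}

\subsection{Definition}

Formulae over $\A$ are given by
\[
\varphi::=a\mid\Omega\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid X\varphi
\mid\varphi\Un\varphi\mid\varphi\UN\varphi\mid\neg\varphi\qquad(a\in\A).
\]
The logic $\ltlq$ of \cite{Kup14} consists of the formulae \emph{without
negation}. We abbreviate $\bot=\Omega\wedge\neg\Omega$ and
$F\varphi=(\neg\bot)\Un\varphi$. A set of letters stands for the disjunction of
its members. We call $\chi\UN\psi$ a \emph{bounded Until}.

\subsection{Semantics}

The positions of $u$ are $0,\dots,|u|$, and the last one carries no letter. A
\emph{labelling} gives each formula a truth value at each position. Let
$\theta$ be $\chi\Un\psi$ or $\chi\UN\psi$. A \emph{witness} for $\theta$ is a
position where $\psi$ is true, and a \emph{mistake} is a position where $\chi$
is false. Let $\err_\theta(i)$ be the number of mistakes in $[i,j)$, where $j$
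is the first witness with $j\geq i$. If there is no such witness, let
$\err_\theta(i)=\infty$.

A labelling is \emph{consistent} if it respects the Boolean connectives and, at
each position $i$:
\begin{itemize}
\item $a$ is true iff $i$ carries $a$, and $\Omega$ is true iff $i=|u|$;
\item $X\psi$ is true iff $i<|u|$ and $\psi$ is true at $i+1$;
\item $\theta=\chi\Un\psi$ is true iff $\err_\theta(i)=0$.
\end{itemize}
As words are finite, the last rule can be replaced by the following one:
$\theta$ is true at $i$ iff either $\psi$ is true at $i$, or $i<|u|$, $\chi$ is
true at $i$ and $\theta$ is true at $i+1$. Hence \emph{consistency only
constrains single positions and pairs of consecutive positions}.

\begin{defi}
A consistent labelling is an \emph{$n$-run} if each bounded Until $\theta$ is
true \emph{only if} $\err_\theta\leq n$. It is an \emph{$n$-corun} if each
bounded Until $\theta$ is true \emph{whenever} $\err_\theta\leq n$. The
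\emph{exact $n$-run} is the unique labelling that is both.
\end{defi}

When studying a formula $\varphi$ it is enough to label its subformulae, since
the other formulae can then be labelled by the exact rules. We write
$(u,n)\models\varphi$ if $\varphi$ is true at position $0$ of the exact $n$-run
on $u$, and we set
\begin{align*}
\sem\varphi(u)&=\min\{n:(u,n)\models\varphi\},\\
\lax\varphi(u)&=\min\{n:\varphi\text{ is true at position $0$ of some $n$-run
on }u\}.
\end{align*}
The cost function \emph{defined} by $\varphi$ is $\sem\varphi$. On $\ltlq$ this
is the semantics of \cite{Kup14}. Clearly $\lax\varphi\leq\sem\varphi$.

\begin{defi}
A formula $\varphi$ is \emph{monotone} if $\lax\varphi\approx\sem\varphi$.
\end{defi}

\begin{lem}\label{lem:pos}
Let $\varphi\in\ltlq$, and take an $n$-run and an $n$-corun on the same word.
At every position, each subformula of $\varphi$ that is true in the run is true
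in the corun, and for each Until subformula $\theta$, bounded or not,
$\err_\theta$ is no larger in the corun than in the run. In particular
$\lax\varphi=\sem\varphi$, so $\varphi$ is monotone.
\end{lem}
\begin{proof}
This is an induction on subformulae. Having more witnesses and fewer mistakes
cannot increase $\err_\theta$.
\end{proof}

\section{From formulae to $B$-automata}\label{sec:aut}

\begin{prop}\label{prop:reg}
For every formula $\varphi$, some $B$-automaton computes $\lax\varphi$.
\end{prop}
\begin{proof}
The automaton guesses a labelling by the subformulae of $\varphi$ and checks
its consistency. Call a bounded Until $\theta$ \emph{pending} at $i$ if $i$ is
not a witness, and $\theta$ is true at $i$ or pending at $i-1$. The automaton
remembers the pending formulae, and accepts if $\varphi$ is true at $0$ and
nothing is pending at the last position.

It has one counter for each $\theta$. This counter is reset where $\theta$ is
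not pending, and incremented at the mistakes where $\theta$ is pending. Its
largest value is the maximum of $\err_\theta$ over the positions where $\theta$
is true. So the accepting paths with counters at most $n$ are the $n$-runs
making $\varphi$ true at $0$.
\end{proof}

\section{Boundedness in polynomial space}\label{sec:pspace}

\begin{lem}\label{lem:pump}
Let $\varphi\in\ltlq$ have $d$ subformulae. If $(u,8^d)\not\models\varphi$ for
some $u$, then $\sem\varphi$ is unbounded.
\end{lem}
\begin{proof}
Let $\theta$ and $\eta$ range over the bounded Untils of $\varphi$. A
\emph{refutation with tolerances $(t_\eta)$} is a consistent labelling of some
word, in which $\varphi$ is false at $0$ and each $\eta$ is true wherever
$\err_\eta\leq t_\eta$. By hypothesis there is one with all tolerances $8^d$.

We claim that if $t_\theta\geq4^d$, then we can replace $t_\theta$ by any
integer $M\geq1$, at the price of halving the other tolerances. The lemma
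follows. Indeed, treating each $\theta$ once with $M=2^dm$ yields an $m$-corun
in which $\varphi$ is false at $0$. By Lemma~\ref{lem:pos}, $\sem\varphi$
exceeds $m$ on the underlying word.

To prove the claim, colour each position by its true subformulae and by the set
of $\eta$ with $\err_\eta>t_\eta/2$. There are at most $4^d$ colours. Consider
each maximal interval without $\theta$-witness that is followed by a
$\theta$-witness and contains more than $4^d$ $\theta$-mistakes. Among its last
$4^d+1$ mistakes choose $i<j$ of the same colour, and call $[i,j)$ a
\emph{loop}. The loops are disjoint. Replace each of them by $M$ copies, labels
included. This preserves consistency and the truth values at position $0$. It
remains to examine the positions where a bounded Until is false.

For each loop we had $\err_\theta\leq4^d$ on $(i,j]$. So $\theta$ is true
there, and also at $i$, which has the colour of $j$. A position where $\theta$
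is false therefore lies outside the loops, and it had $\err_\theta>4^d$. Either
no witness follows it, or a loop lies between it and its first witness. In both
cases it now has $\err_\theta>M$.

Now let $\eta\neq\theta$ be false at a position $p$, so that
$\err_\eta(p)>t_\eta$. At a copy of $p$ this value can have decreased in only
one situation: $p$ lies in a loop $[i,j)$, and the first $\eta$-witness is now
in the next copy of that loop. Let $c$ be the number of $\eta$-mistakes in
$[p,j)$. In terms of the old word, the value has changed from
$c+\err_\eta(j)$ to $c+\err_\eta(i)$. If $\err_\eta(i)>t_\eta/2$, we are done.
Otherwise $\err_\eta(j)\leq t_\eta/2$ by equality of colours, and so
$c>t_\eta/2$.
\end{proof}

\begin{thm}\label{thm:pspace}
Deciding whether $\sem\varphi$ is bounded, for $\varphi\in\ltlq$, is
PSPACE-complete.
\end{thm}
\begin{proof}
Let $n=8^d$. By Lemmas~\ref{lem:pos} and~\ref{lem:pump}, $\sem\varphi$ is
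unbounded iff $(u,n)\not\models\varphi$ for some $u$. Guess $u$ from right to
left and compute its exact $n$-run. It suffices to store the current truth
values and the numbers $\min(\err_\theta,n+1)$, which takes $O(d^2)$ bits.
Savitch's theorem gives membership in PSPACE.

Hardness is inherited from LTL. The usual description of the accepting
computations of a polynomial-space machine \cite{SC85} is an LTL formula in
which $U$ is nested to bounded depth. Its negation can therefore be made
negation-free in polynomial time. We use De Morgan's laws and replace $\neg a$
by $\Omega\vee(\A\setminus\{a\})$, $\neg\Omega$ by $\A$, $\neg X\psi$ by
$\Omega\vee X\neg\psi$, and $\neg(\chi\Un\psi)$ by
$\neg\psi\Un(\neg\psi\wedge(\neg\chi\vee\Omega))$. The result is bounded iff
the machine does not accept.
\end{proof}

\section{Syntactic congruence and shortening}\label{sec:cong}

\begin{defi}
Let $k\geq2$. A \emph{$k$-shortening} of a word $v$ is obtained by choosing
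disjoint factors of $v$ of the form $y^k$ and replacing each by $y^{k-1}$. A
function $f$ is \emph{shortenable} if there are $k$ and a correction function
$\beta$ such that $f(u)\leq\beta(f(v))$ whenever $u$ is a $k$-shortening of $v$.
\end{defi}
This property is invariant under $\approx$.

\begin{prop}\label{prop:crit}
Every shortenable regular cost function is aperiodic.
\end{prop}
\begin{proof}
Let $(S,h,I)$ recognize $f$. By Remark~\ref{rem:morph} we may assume that
$h(\A)$ generates $S$ under product and $\sharp$. Every element is then the
value of a \emph{$\sharp$-expression} \cite{Has90}: a term built from letters
by product and $\sharp$, where $\sharp$ is applied only to terms of idempotent
value. For such a term $E$ and $m\geq1$, let $E(m)$ be the word obtained by
reading $\sharp$ as the exponent $m$. Unfolding $E$ gives a tree over $h(E(m))$
with the value of $E$ and with height independent of $m$. It is an $n$-tree for
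every $n<m$. Lemma~\ref{lem:rec}, with $n=0$ in (A) and $n=m-1$ in (B), gives
\begin{equation}\label{eq:expr}
\text{the value of $E$ is in $I$}\iff
\text{$f(E(m))$ is unbounded as $m$ varies}.
\end{equation}

\emph{The quotient.} Put $\omega=|S|!$, so that each $x^\omega$ is idempotent.
A \emph{context} is a possibly empty composition of maps $x\mapsto sx$,
$x\mapsto xs$ and $x\mapsto(x^\omega)^\sharp$. Write $x\sqsubseteq y$ if
$C(y)\in I$ implies $C(x)\in I$ for every context $C$. This preorder contains
$\leq$ and is preserved by contexts, and $I$ is downward closed for it.

Let $S'$ be the associated ordered quotient semigroup. For an idempotent class
put $[x]^\sharp=[(x^\omega)^\sharp]$. This is well defined and
order-preserving. Every idempotent class contains an idempotent $e$, and
$[e]^\sharp=[e^\sharp]$. So \eqref{eq:absorb} and
$(e^\sharp)^\sharp=e^\sharp\leq e$ pass to $S'$. For the remaining axiom, let
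$[ab]$ and $[ba]$ be idempotent and put $b'=(ba)^{2\omega-1}b$. Then
$ab'\in[ab]$ and $b'a\in[ba]$ are idempotent in $S$, whence
\[
[ab]^\sharp=[a(b'a)^\sharp b']=[a][ba]^\sharp[ba][b]=[a][ba]^\sharp[b].
\]
Thus $S'$ is a stabilization semigroup, and it recognizes $f$ by
Remark~\ref{rem:morph}.

\emph{Aperiodicity.} Let $k$ witness that $f$ is shortenable, let $x\in S$, and
let $C$ be a context. Choose $\sharp$-expressions for $x$ and for the constants
of $C$. They give expressions $E$ for $C(x^{k-1})$ and $E'$ for $C(x^k)$ such
that $E(m)$ is a $k$-shortening of $E'(m)$ for every $m$. By \eqref{eq:expr},
$C(x^{k-1})\in I$ implies $C(x^k)\in I$. Hence
\[
[x]^{k-1}\geq[x]^k\geq[x]^{k+1}\geq\cdots,
\]
and this chain is stationary because $S'$ is finite.
\end{proof}

\section{Expressive power}\label{sec:expr}

\subsection{From formulae to aperiodic stabilization semigroups}

\begin{lem}\label{lem:short}
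Let $\varphi$ have $d$ subformulae, let $k=2^{d+1}$, and let $u$ be a
$k$-shortening of $v$. For every $n$ there is an $n$-run on $u$ which, at
position $0$ and for the subformulae of $\varphi$, has the same truth values as
the exact $n$-run on $v$ and no larger values of $\err$.
\end{lem}
\begin{proof}
We first show that, in the exact $n$-run on $v$, every factor $y^k$ contains
two consecutive copies of $y$ that are labelled identically. List the
subformulae by increasing size. It suffices to prove that if $2r$ consecutive
copies agree on the formulae listed before $\theta$, then $r$ consecutive
copies among them also agree on $\theta$.

Atoms and Boolean connectives are immediate. If $\theta=X\psi$, discard the
last copy. If $\theta$ is an Until, bounded or not, there are two cases.
\begin{itemize}
\item Each copy contains a witness. Discard the last copy. From a position in
any other copy, the first witness lies in the same copy or the next one. So
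these copies agree on $\err_\theta$, and hence on $\theta$.
\item No copy contains a witness. Then $\err_\theta$ is non-increasing along
the $2r$ copies, so the truth value of $\theta$ changes at most once. It is
therefore constant on the first $r$ copies or on the last $r$ copies.
\end{itemize}

It remains to delete one of two identical copies in each chosen factor. We do
so one factor at a time. Consider an $n$-run $xYYz$, written as a labelled word
with the last position included in $z$. The labelling $xYz$ is consistent,
since it has no new pair of consecutive labelled positions. Its suffix $Yz$ is
a suffix of the old run, so the condition on bounded Untils holds there. A
position $i\leq|x|$ keeps its truth values. If its first witness for $\theta$
was in $xY$, then $\err_\theta(i)$ is unchanged. Otherwise $Y$ contains no
witness, and deleting it cannot increase $\err_\theta(i)$. So $xYz$ is an
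$n$-run with the required properties at position $0$.
\end{proof}

\begin{thm}\label{thm:ltlap}
If $\varphi$ is monotone, and in particular if $\varphi\in\ltlq$, then
$\sem\varphi$ is regular, shortenable and aperiodic.
\end{thm}
\begin{proof}
We have $\sem\varphi\approx\lax\varphi$, which is regular by
Proposition~\ref{prop:reg}. Lemma~\ref{lem:short} gives
$\lax\varphi(u)\leq\sem\varphi(v)$ for every $k$-shortening $u$ of $v$, so
$\sem\varphi$ is shortenable. Apply Proposition~\ref{prop:crit}.
\end{proof}

\subsection{An aperiodic cost function outside $\ltlq$}

Let $\A=\{a_0,a_1,a_2,b\}$, where subscripts of $a$ are read modulo $3$. Every
word has a unique factorization $w=w_mb\,w_{m-1}b\cdots w_1b\,w_0$ in which no
$w_i$ contains $b$. Call $w_1,\dots,w_m$ its \emph{blocks}. Define
$f=\min(g,g')$, where
\[
g(w)=\begin{cases}
\displaystyle\max_{1\leq i\leq m}|w_i|_{a_i}&\text{if $3$ divides $m$},\\
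\infty&\text{otherwise},
\end{cases}
\qquad\quad
g'(w)=\min_{1\leq i\leq m}\ \max_{0\leq j\leq2}|w_i|_{a_j}.
\]

\begin{thm}\label{thm:counter}
The cost function $f$ is aperiodic, but no $\varphi\in\ltlq$ satisfies
$\sem\varphi\approx f$.
\end{thm}
\begin{proof}
\emph{Aperiodicity.} A $B$-automaton computes $g$ by tracking the block index
$i$ modulo $3$, counting $a_i$ within each block, and guessing where $w_0$
begins. Another computes $g'$ by guessing a block and using three counters.
Their disjoint union computes $f$, so $f$ is regular.

By Proposition~\ref{prop:crit} it now suffices to prove
$f(xy^3z)\leq f(xy^4z)$, since this inequality can be applied to several
disjoint factors in turn. If $y$ contains no $b$, some $w_i$ merely loses
letters, and the inequality is clear. Otherwise let $r=|y|_b$, and write
$y=y'by''$ with no $b$ in $y'$. Then $y^4=y'b\,(y''y'b)^3y''$, so we are
deleting one of three consecutive copies of a sequence of $r$ blocks. The set
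of blocks is unchanged, and so is $g'$.
\begin{itemize}
\item If $3$ divides $r$, then $m$ and the indices of the remaining blocks are
unchanged modulo $3$. So $g$ does not increase.
\item Otherwise some block occurs in $xy^4z$ at indices $i$, $i+r$ and $i+2r$,
which cover all residues modulo $3$. Hence $g(xy^4z)\geq g'(xy^4z)$, and
$f(xy^4z)=g'(xy^4z)=g'(xy^3z)\geq f(xy^3z)$.
\end{itemize}

\emph{Undefinability.} Let $\varphi\in\ltlq$, and take $k$ as in
Lemma~\ref{lem:short}. Fix $n$. Write $w\models\theta$ for
$(w,n)\models\theta$, and $\err_\theta(w)$ for the value at position $0$ of the
exact $n$-run on $w$. Write $v\to u$ if $u$ is obtained from $v$ by successive
$k$-shortenings. By Lemmas~\ref{lem:short} and~\ref{lem:pos},
\begin{equation}\label{eq:short}
\begin{gathered}
\text{if $v\to u$, then every subformula of $\varphi$ true on $v$ is true on $u$,}\\
\text{and $\err_\theta(u)\leq\err_\theta(v)$ for every Until subformula $\theta$.}
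\end{gathered}
\end{equation}

Let $L\geq k$. Let $p_i$ be the word $a_0^La_1^La_2^Lb$ with the exponent of
$a_i$ lowered to $k$. Let $q_i$ be the same word with the exponents of both
$a_i$ and $a_{i+1}$ lowered to $k$. The point of this choice is that both
$p_i\to q_i$ and $p_{i+1}\to q_i$. Put
\[
P_m=p_m\cdots p_1,\qquad Q_m=q_m\cdots q_1.
\]
We claim that for every subformula $\theta$ of $\varphi$ of height at most $m$,
atoms having height $1$,
\begin{equation}\label{eq:claim}
xP_{m+1}\models\theta\ \Longrightarrow\ xQ_m\models\theta
\qquad\text{for all }x\in\A^*.
\end{equation}
The proof is by induction on $\theta$. The two words have the same first
letter, which settles atoms. The connectives $\wedge$ and $\vee$ are immediate.
In the remaining cases, the induction hypothesis is available for both $m-1$
and $m$. Put $y=xp_{m+1}$, so that
\[
xP_{m+1}=yP_m\qquad\text{and}\qquad yQ_{m-1}\to xQ_m.
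\]

Suppose $\theta=X\psi$ holds on $yP_m$. Apply the hypothesis for $m-1$ to $y$
without its first letter. This gives $yQ_{m-1}\models\theta$, and
\eqref{eq:short} concludes.

If $\theta$ is an Until, bounded or not, it suffices to show that
$\err_\theta(xQ_m)\leq\err_\theta(yP_m)$.
\begin{itemize}
\item Suppose that $yP_m$ has a witness within the prefix $y$. Apply the
hypothesis for $m-1$ to the suffixes of $y$. The same position is a witness in
$yQ_{m-1}$, and there is no new mistake within $y$. With \eqref{eq:short} we
obtain
\[
\err_\theta(xQ_m)\leq\err_\theta(yQ_{m-1})\leq\err_\theta(yP_m).
\]
\item Suppose that it has none. Let $c$ be the number of mistakes of $xP_{m+1}$
within the prefix $x$. By the hypothesis for $m$, the word $xQ_m$ has at most
$c$ mistakes within $x$. Since $P_m\to Q_m$, we obtain
\[
\err_\theta(xQ_m)\leq c+\err_\theta(Q_m)\leq c+\err_\theta(P_m)
\leq\err_\theta(yP_m).
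\]
\end{itemize}
This proves \eqref{eq:claim}.

Choose $m$ at least the height of $\varphi$, with $m+1$ divisible by $3$. As
$n$ was arbitrary, \eqref{eq:claim} gives
$\sem\varphi(Q_m)\leq\sem\varphi(P_{m+1})$ for every $L\geq k$. On the other
hand
\[
f(P_{m+1})\leq g(P_{m+1})=k,\qquad f(Q_m)=g'(Q_m)=L.
\]
If $\sem\varphi\approx f$, there is thus a correction function $\alpha$ with
$L\leq\alpha(\alpha(k))$ for all $L\geq k$. This is absurd.
\end{proof}

\begin{rem}
Theorem~\ref{thm:counter} contradicts the theorem of
\cite[Section~8.2]{Kup14}. The induction given there works over an ordered
alphabet, and reads an atom $b$ as ``the current letter is at least $b$''.
However, it cuts words at the occurrences of $b$ itself. Choosing $b$ minimal
makes ``the current letter is not $b$'' expressible, but the atom $b$ still
holds at every letter above $b$. It therefore does not identify the cutting
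points.
\end{rem}

\subsection{From aperiodic stabilization semigroups to monotone formulae}

We use a single operation on formulae. Let $\D$ be an alphabet, and let
$\lambda_c$ $(c\in\D)$ and $\lambda_\Omega$ be formulae over $\A$. In a run,
positions $i_0<\dots<i_m$ \emph{spell} the word $c_0\cdots c_{m-1}$ if, among
these formulae, exactly $\lambda_{c_j}$ is true at $i_j$ for $j<m$, exactly
$\lambda_\Omega$ is true at $i_m$, and none is true elsewhere in $[i_0,i_m]$.

\begin{lem}[Substitution]\label{lem:subst}
There is a translation $\theta\mapsto\theta'$ from formulae over $\D$ to
formulae over $\A$ with the following property. Suppose that $i_0,\dots,i_m$
spell $w$ in an $n$-run. Declare $\theta$ true at position $j$ of $w$ iff
$\theta'$ is true at $i_j$. This defines an $n$-run on $w$, which is exact if
the given run is exact.
\end{lem}
\begin{proof}
Let $\mu=\lambda_\Omega\vee\bigvee_c\lambda_c$. The translation commutes with
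Boolean connectives. For $V\in\{U,U^{\leq N}\}$ we set
\begin{gather*}
c'=\lambda_c,\qquad\Omega'=\lambda_\Omega,\qquad
(X\psi)'=\neg\lambda_\Omega\wedge X\bigl(\neg\mu\Un(\mu\wedge\psi')\bigr),\\
(\chi\mathbin{V}\psi)'=\bigl(\neg\lambda_\Omega\Un(\mu\wedge\psi')\bigr)\wedge
\bigl((\neg\mu\vee\chi')\mathbin{V}(\mu\wedge\psi')\bigr).
\end{gather*}
The rules for atoms and $X$ are clearly respected. In the last line, the first
conjunct is true at $i_j$ iff $w$ has a witness at or after $j$. In that case,
$\err$ of the second conjunct at $i_j$ equals $\err$ of $\chi\mathbin{V}\psi$
at $j$.
\end{proof}

Let $S$ be a stabilization semigroup and $\emptyset\neq\A\subseteq S$. An
\emph{evaluator} for $(S,\A)$ consists of a number $H$ and formulae
$(\varphi_s)_{s\in S}$ over $\A$ such that, for all $n$ and in every $n$-run on
every $u\in\A^+$:
\begin{itemize}
\item exactly one $\varphi_s$ is true at position $0$, and we call this $s$ the
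\emph{output};
\item the output is the value of a lax $n$-tree over $u$ of height at most $H$,
which can be taken to be an $n$-tree if the run is exact.
\end{itemize}

\begin{lem}\label{lem:eval}
If $S$ is aperiodic, then $(S,\A)$ has an evaluator.
\end{lem}
\begin{proof}
Fix $p$ with $s^p=s^{p+1}$ for all $s$. We use lexicographic induction on
$(|S|,|\A|)$, as in \cite{BDK18}.

\emph{One letter.} Let $\A=\{a\}$ and $e=a^p$. Define
$\theta_0=\bigvee_{j<p}X^j\Omega$ and $\theta_{i+1}=\bot\UN\theta_i$. In an
$n$-run, $\theta_i$ is true only if fewer than $p+in$ letters remain. In the
exact run the converse also holds.

On a word of length $\ell<p$, output the product $a^\ell$, which is computed by
binary nodes. On a word of length $\ell\geq p$, output $e$ if $\theta_p$ is
true, and $e^\sharp$ otherwise. To obtain the tree, cut the word into
$\lfloor\ell/p\rfloor$ pieces with lengths in $[p,2p)$, evaluate each piece to
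$e$ by binary nodes, and join the pieces under one root. This tree is as
required, because $\lfloor\ell/p\rfloor\leq n$ iff $\ell<p+pn$.

\emph{Several letters.} Take distinct $a,b\in\A$. If $aS=S$, then left
multiplication by $a$ is injective, so $a^p\cdot ab=a^p\cdot b$ gives $ab=b$.
Symmetrically, $Sb=S$ gives $ab=a$. Hence one of $aS$ and $Sb$ is a proper
subset $T$ of $S$. It is closed under product, and under $\sharp$ by
\eqref{eq:absorb}. Partition $\A$ into nonempty sets $\B$ and $\CC$, with
$\B=\{a\}$ if we chose $T=aS$, and with $\CC=\{b\}$ if we chose $T=Sb$. By
induction, $(S,\B)$, $(S,\CC)$ and $(T,T)$ have evaluators.

We first evaluate, from any position carrying a letter, the longest prefix
$z\in\B^*\CC^*$ of the remaining word. Apply Lemma~\ref{lem:subst} to the
evaluator for $(S,\B)$, with $\lambda_c=c$ and $\lambda_\Omega=\neg\B$. The
resulting formulae evaluate the longest factor in $\B^+$ starting at the
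current position, when there is one. Do the same for $\CC$. If the $\CC$-part
of $z$ is nonempty, its output is read by formulae of the form
$\B\Un(\CC\wedge\cdots)$. If both parts are nonempty, we multiply the two
outputs and join the two trees by a binary node. Boolean combinations thus give
formulae $(\gamma_s)_{s\in S}$ that output the value of a tree over $z$.

If $z\in\B^+\CC^+$, this output belongs to $T$. Indeed, by \eqref{eq:absorb}, a
tree with first leaf $a$ has its value in $\{a\}\cup aS$, and a tree with last
leaf $b$ has its value in $\{b\}\cup Sb$.

Now let $\kappa=\CC\wedge X\B$, and cut $u$ after each position satisfying
$\kappa$. This gives $u=z_0z_1\cdots z_m$, where $z_j$ is the longest prefix of
$z_j\cdots z_m$ in $\B^*\CC^*$. Let $t_j$ be the output of $(\gamma_s)$ at the
first position of $z_j$. For $0<j<m$ we have $z_j\in\B^+\CC^+$, so $t_j\in T$.
If $m\geq2$, the positions satisfying $\kappa$ spell $t_1\cdots t_{m-1}$ for
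\[
\lambda_t=\kappa\wedge XF\kappa\wedge X\gamma_t\quad(t\in T),\qquad
\lambda_\Omega=\kappa\wedge\neg XF\kappa .
\]
Apply Lemma~\ref{lem:subst} to the evaluator for $(T,T)$. At the first position
satisfying $\kappa$, it outputs the value $t$ of a tree over
$t_1\cdots t_{m-1}$. Grafting the trees over the $z_j$ onto its leaves gives a
tree over $z_1\cdots z_{m-1}$.

The final output is $t_0$ if $m=0$, the product $t_0t_1$ if $m=1$, and the
product $t_0\,t\,t_m$ if $m\geq2$. It is determined by a Boolean combination of
formulae at position $0$. The three cases are distinguished by $F\kappa$ and
$F(\kappa\wedge XF\kappa)$. The elements $t_0$, $t$ and $t_m$ are read by
formulae $\gamma_s$, $\neg\kappa\Un(\kappa\wedge\cdots)$ and
$F(\lambda_\Omega\wedge X\gamma_s)$ respectively.

We have only grafted trees and added binary nodes. So the result is a lax
$n$-tree, and an $n$-tree if the run is exact. Its height is at most
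$H_T+\max(H_\B,H_\CC)+3$, where $H_T$, $H_\B$ and $H_\CC$ are the bounds of the
three evaluators.
\end{proof}

\begin{thm}\label{thm:apltl}
Every aperiodic cost function is defined by a monotone formula.
\end{thm}
\begin{proof}
Let $(S,h,I)$ recognize $f$, with $S$ aperiodic. Take an evaluator
$(\varphi_s)$ for $(S,h(\A))$. Translate it by Lemma~\ref{lem:subst}, with
$\lambda_s=h^{-1}(s)$ and $\lambda_\Omega=\Omega$, and put
$\varphi=\bigvee_{s\notin I}\varphi_s'$.

If $\varphi$ is true at position $0$ of some $n$-run on $u$, then
$f(u)\leq\alpha(n)$ by Lemma~\ref{lem:rec}(A). If $n\geq\alpha(f(u))$, then
$(u,n)\models\varphi$ by Lemma~\ref{lem:rec}(B). Hence
$f\preccurlyeq\lax\varphi\leq\sem\varphi\preccurlyeq f$.
\end{proof}

\begin{cor}\label{cor:main}
For a cost function $f$, the following are equivalent:
\begin{enumerate}
\item $f$ is aperiodic;
\item $f$ is defined by a monotone formula;
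\item $f$ is regular and shortenable.
\end{enumerate}
These conditions are decidable from a triple $(S,h,I)$ recognizing $f$.
Definability in $\ltlq$ implies them, and is in general strictly stronger.
\end{cor}
\begin{proof}
Theorem~\ref{thm:apltl}, Theorem~\ref{thm:ltlap} and
Proposition~\ref{prop:crit} give
$(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$. The quotient $S'$ in the proof
of Proposition~\ref{prop:crit} is computable and recognizes $f$, and it is
aperiodic exactly when these conditions hold. The last assertion follows from
Theorems~\ref{thm:ltlap} and~\ref{thm:counter}.
\end{proof}

\section{Conclusion}

Aperiodic stabilization semigroups correspond to semantic monotonicity, and the
negation-free syntax of $\ltlq$ captures only part of this class. The
aperiodicity of $\ltlq$-definable functions and the complexity of boundedness
hold as stated in \cite{Kup14}. They follow from deleting and from repeating
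factors of labelled words.

The decidability of $\ltlq$-definability was deduced in \cite{Kup14} from the
false implication, and we have not settled it. Since definability in positive
first-order logic is undecidable for regular languages \cite{Kup23}, one may
ask whether the encoding by blocks transfers that result as well. It would also
be useful to have a syntactic class of monotone formulae that defines all
aperiodic cost functions.

\end{document}
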